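\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hspace*{\fill}$\square$\smallskip}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lu}{{\overline L}}
\newcommand{\Ll}{{\underline L}}
\begin{document}

\title{{\bf A local limit theorem for controlled random walks and martingales}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local limit theorem for uniformly elliptic controlled martingales in every dimension: the largest probability of hitting a fixed target at time $n$ is asymptotic to $Ln^{-\alpha}$, with a self-similar profile in the starting point. This settles a conjecture of Armstrong and Zeitouni, once two obstructions to its literal form are taken into account. The increments may be unbounded, and the moment condition we impose is optimal. For the controlled simple random walk with laziness at most $q$, we also show that $\alpha$ is asymptotic to an explicit multiple of $\sqrt{1-q}$ as $q\nearrow1$.
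\end{abstract}

\section{Introduction and statement of results}

Let $\{M_i\}_{i\ge0}$ be a martingale in $\RR^d$ with bounded increments, whose conditional covariances lie between $\lambda I$ and $I$. For $d=1$, Gurel-Gurevich, Peres and Zeitouni \cite{GPZ} showed that the largest possible probability of finding $M_n$ near the origin lies between two negative powers of $n$, both larger than $n^{-1/2}$. Armstrong and Zeitouni \cite{AZ} then determined this probability up to multiplicative constants, in all dimensions, and conjectured that a full local limit theorem holds.

We prove such a theorem here. One consequence of it is the following.

\begin{corollary}\label{cor-main}
Fix $d\ge1$, $\lambda\in(0,1)$, $R\ge\sqrt d$ and $\delta>0$. There are $\alpha,L\in(0,\infty)$ such that
$$\lim_{n\to\infty}n^{\alpha}\sup P(|M_n|\le\delta)=L,$$
where the supremum is over all martingales in $\RR^d$ with $M_0=0$, increments bounded by $R$, and conditional covariances between $\lambda I$ and $I$.
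\end{corollary}

For the general statement, let $\PP$ be a nonempty Borel set of centered laws on $\RR^d$, from which a controller picks the law of each step. Write $\Sigma_\mu$ for the covariance of $\mu$. We assume that for some $\lambda>0$ and some random variable $\xi\ge0$ with $E\xi^2<\infty$,
\begin{equation}\label{eq-ell}
\Sigma_\mu\ge\lambda I,\qquad \mu(|y|>r)\le P(\xi>r)\qquad(\mu\in\PP,\ r\ge0).
\end{equation}
Put $\mu f(x)=\int f(x+y)\,\mu(dy)$, $T_+f=\sup_{\mu\in\PP}\mu f$ and $T_-f=\inf_{\mu\in\PP}\mu f$. Let $T$ be one of $T_\pm$. For a bounded Borel payoff $g\ge0$, the function $w_n=T^ng$ is universally measurable, and $w_n(x)$ is the largest (for $T_+$) or smallest (for $T_-$) expected payoff after $n$ steps from $x$; see \cite{BS}.

Let $G(A)$ be the supremum (for $T_+$) or infimum (for $T_-$) of $\frac12\tr(\Sigma_\mu A)$ over $\mu\in\PP$. By a theorem of Armstrong and Trokhimtchouk \cite[Theorem 1.1]{AT}, there is a unique pair $(\alpha,\varphi)$, with $\alpha>0$, $\varphi(0)=1$ and $0<\varphi(y)\le Ce^{-c|y|^2}$, such that
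\begin{equation}\label{eq-Phi}
\Phi_t(x)=t^{-\alpha}\varphi(x/\sqrt t)\qquad\mbox{solves}\qquad\partial_t\Phi=G(D^2\Phi).
\end{equation}
Our moment condition and our decay condition on $g$ are
\begin{equation}\label{eq-mom}
E\big[\xi^2\log(1+\xi)+\xi^{2\alpha}\big]<\infty,
\end{equation}
\begin{equation}\label{eq-g}
\int_1^\infty r^{2\alpha-1}\sup_{|x|\ge r}g(x)\,dr<\infty .
\end{equation}
Finally, let $S$ be the union of the supports of the laws in $\PP$, fix $a\in S$, and let $H$ be the closed subgroup of $\RR^d$ generated by $S-a$. A walk that ends in $z+H$ after $n$ steps must start in
$$\Lambda_n=z-na+H .$$

\begin{theorem}\label{theo-gen}
Assume \eqref{eq-ell}, \eqref{eq-mom}, \eqref{eq-g} and one of the following:
\begin{enumerate}
\item[(a)] $T=T_+$ and $g$ is continuous;
\item[(b)] $H$ is discrete;
\item[(c)] for some $\rho_0>0$ and every $|y|\le\rho_0$, there is $\mu\in\PP$ with $\mu(\{y\})\ge\rho_0$.
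\end{enumerate}
Then for every $z\in\RR^d$ there is $L\in[0,\infty)$ such that
\begin{equation}\label{eq-LLT}
\lim_{n\to\infty}\ \sup_{x\in\Lambda_n}\big|n^\alpha w_n(x)-L\varphi(x/\sqrt n)\big|=0 .
\end{equation}
If $T=T_+$, then $L>0$ unless $g$ vanishes on $z+H$.
\end{theorem}

The conjecture in \cite{AZ}, stated there after Theorem 2.7, concerns $T=T_+$, bounded steps, and the indicator $g$ of a closed ball $B_\delta$. It asserts that $w_n/\Phi_n$ tends to a single constant $L>0$, uniformly on $B_{r\sqrt n}$ for every $r$. Periodicity is one obstruction to this, as simple random walk shows, and it is the reason for the sets $\Lambda_n$. When $H=\RR^d$ there is a second obstruction, which affects only exceptional radii.

\begin{corollary}\label{cor-ball}
Assume \eqref{eq-ell} and \eqref{eq-mom}, with $T=T_+$, $H=\RR^d$ and $g=\one_{B_\delta}$. Then \eqref{eq-LLT} holds, with $L>0$, for all $\delta>0$ outside a countable set. There is a set $\PP$ of two compactly supported laws on $\RR$, with $H=\RR$, for which the conjecture fails at $\delta=1$.
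\end{corollary}

Under (c) there are no exceptional radii. Neither term in \eqref{eq-mom} can be weakened.

\begin{theorem}\label{theo-sharp}
Fix $\lambda\in(0,1)$ and $\xi\geq0$ with $E\xi^2<\infty$. Let $\PP$ consist of all centered laws with $\lambda I\le\Sigma_\mu\le I$ and $\mu(|y|>r)\le P(\xi>r)$ for $r\ge\sqrt d$. Let $T=T_+$ and $g=\one_{\{0\}}$, and note that $\alpha$ depends only on $d$ and $\lambda$. If \eqref{eq-mom} fails, then $n^\alpha w_n(0)\to\infty$.
\end{theorem}

We now turn to the \textit{controlled simple random walk} of \cite{GPZ}. Given the past, $S^u_{i+1}-S^u_i$ equals $0$ with probability $u_i$, and $\pm1$ with probability $(1-u_i)/2$ each. Let ${\cal U}_{p,q}$ be the set of adapted controls with values in $[p,q]$, and let ${\cal U}_q={\cal U}_{0,q}$. Let $z_0=1.3069\ldots$ be the maximizer of $e^{-z^2/2}\int_0^ze^{s^2/2}ds$.

\begin{theorem}\label{theo-main}
For every $q\in(0,1)$ there are $\alpha(q)\in(0,1/2)$ and $L(q)\in(0,\infty)$ such that, uniformly in $x\in\ZZ$,
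\begin{equation}\label{eq-walk}
\sup_{u\in{\cal U}_q}P_x(S_n^u=0)=n^{-\alpha(q)}\big(L(q)\varphi(x/\sqrt n)+o(1)\big),
\end{equation}
and
\begin{equation}\label{eq-rate}
\lim_{q\nearrow1}\frac{\alpha(q)}{\sqrt{1-q}}=\frac{z_0}{\sqrt{2\pi}}=0.521\ldots
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] There is $b=b(q)$ such that the control $u_i=q\one\{|S_i^u|\le b\sqrt{n-i-1}\}$ satisfies $\liminf n^{\alpha(q)}P_0(S^u_n=0)>0$. If it is replaced by the optimal control in the last $t$ steps, this lower limit tends to $L(q)$ as $t\to\infty$.
\item[(ii)] For $0<p<q$ there are $\alpha'>1/2$ and $L'\in(0,\infty)$ such that $n^{\alpha'}\inf_{u\in{\cal U}_{p,q}}P_0(S_n^u=0)\to L'$.
\end{enumerate}
\end{theorem}

The order of magnitude in \eqref{eq-walk} is due to \cite{AZ}; the existence of the limit is new. Parts (i) and (ii) address the questions on bang-bang controls and on the dual problem that close \cite{GPZ}. The introduction of \cite{AZ} states the bounds $c\lambda^{1/4+\eps}\le\alpha\le C\lambda^{1/4-\eps}$ for the exponent in Corollary \ref{cor-main}. For $d=1$ that exponent is $\alpha(1-\lambda)$, so \eqref{eq-rate} shows that the lower bound cannot hold in this dimension.

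Several ideas below come from earlier work. Squeezing a solution between two multiples of $\Phi$ is the method of \cite{KPV,AT} in the continuum, and using $\Phi$ as an approximate solution of the discrete equation is the method of \cite{AZ}. The one-dimensional profile was studied in \cite{BaS,KPV}, and the related control problem for diffusions in \cite{mc1}. Lemma \ref{lem-abp} is an estimate of Aleksandrov--Bakelman--Pucci type, proved by sliding paraboloids as in \cite{Savin,Wang}; other discrete estimates of this type appear in \cite{KT,ABP}.

\section{Proofs}

Theorem \ref{theo-gen} is proved by showing that the best upper and lower multiples of $\Phi$ for $w_n$ coincide. The obstacle noted in \cite{AZ} is the lack of a regularity theory for $w_n$, and we use convexity in its place. Take $T=T_+$. If $w_n$ is close to its upper bound at one point, then at some earlier time it is close to that bound on a set of positive density. The controller may use one fixed random walk for a short while, and this walk hits the set with positive probability. That improves the lower bound.

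Throughout, $B_r(x)$ is a closed ball, $B_r=B_r(0)$, and $\Gamma=E\xi^2$. Constants $c,C\in(0,\infty)$ may change from line to line. We use freely that
$$T_-(u-v)\le Tu-Tv\le T_+(u-v),$$
and that the values of $Tu$ on $\Lambda_{n+1}$ depend only on those of $u$ on $\Lambda_n$. Since $H$ spans $\RR^d$, all the sets $\Lambda_n$ meet a fixed ball.

\subsection{Comparison with the self-similar solution}

Assume \eqref{eq-ell} and \eqref{eq-mom}. For a function $f$, set $f^*(r)=\sup_{|x|\ge r}|f(x)|$ and
$$\|f\|_t=t^\alpha f^*(0)+2\alpha\int_0^\infty f^*(r)(\sqrt t+r)^{2\alpha-1}dr .$$
This norm is monotone in $|f|$ and countably subadditive. We have $\|\one_{B_r}\|_t=(\sqrt t+r)^{2\alpha}$, so by the layer-cake formula the norm increases with $t$. Also
$$\sup|f|\le t^{-\alpha}\|f\|_t,\qquad \|t^{-\alpha}f(\cdot/\sqrt t)\|_t=\|f\|_1 .$$
Condition \eqref{eq-g} says that $\|g\|_1<\infty$.

Since $G$ is convex or concave, the interior Evans--Krylov estimate gives $\sigma\in(0,1]$ with $\|\varphi\|_{C^{2,\sigma}(B_1(x))}\le Ce^{-c|x|^2}$; see also \cite[Section 4.2]{AZ}. Let
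$$\theta(x)=\exp\big(-\sqrt{1+|x|^2}\big),\qquad\theta_s(x)=s^{-\alpha}\theta(x/\sqrt s).$$
Let $\DD\supset\PP$ be the set of all centered laws that satisfy the tail bound in \eqref{eq-ell}, and put $\overline Tf=\sup_{\mu\in\DD}\mu f$.

\begin{lemma}\label{lem-cons}
There are functions $e_s\ge0$ and a nonincreasing summable sequence $\eps_s$, depending only on $\xi,\alpha,\varphi$, such that $\|e_s\|_{s+1}\le\eps_s$ and, for $\mu\in\DD$, $s\ge1$ and $\psi_s\in\{\Phi_s,\theta_s\}$,
$$\big|\mu\psi_s-\psi_s-\tfrac12\tr(\Sigma_\mu D^2\psi_s)\big|\le e_s/2,\qquad
\big|\Phi_{s+1}-\Phi_s-G(D^2\Phi_s)\big|\le e_s/2 .$$
In particular, $|T\Phi_s-\Phi_{s+1}|\le e_s$.
\end{lemma}
\textit{Proof of Lemma \ref{lem-cons}.}
For both $\varphi$ and $\theta$, the second order Taylor remainder at $x$ with increment $y$ is at most $CF(|x|,|y|)$, where
$$F(r,h)=\min(h^{2+\sigma},h^2)\,e^{-r}+\one_{\{h>1\}}e^{-(r-h)_+}.$$
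This function is nondecreasing in $h$ and nonincreasing in $r$. Also $|\partial_t^2\Phi_t(x)|\le Cs^{-\alpha-2}e^{-|x|/\sqrt s}$ for $t\in[s,s+1]$. So both inequalities hold with
$$e_s(x)=Cs^{-\alpha}\Big(EF\big(|x|/\sqrt s,\xi/\sqrt s\big)+s^{-2}e^{-|x|/\sqrt s}\Big).$$
By Tonelli's theorem, $\|e_s\|_{s+1}\le\eps_s:=C\big(s^{-2}+E\chi(\xi/\sqrt s)\big)$, where $\chi(h)=\min(h^{2+\sigma},h^2)+h^{2\alpha}\one_{\{h>1\}}$. Summing separately over $s<\xi^2$ and $s\ge\xi^2$ gives
$$\sum_s\chi(\xi/\sqrt s)\le C\big(1+\xi^2\log(1+\xi)+\xi^{2\alpha}\big),$$
which is integrable by \eqref{eq-mom}.
\qed

Put $\bar\eps_t=\sum_{s\ge t}\eps_s$. Call an operator $Q$ \textit{admissible} if it is positively homogeneous and $Qu-Qv\le\overline T(u-v)_+$ for all bounded $u,v$. Examples are $T$ and the kernels $Qf(x)=k(x)\,\mu_xf(x)$, with $k(x)\in[0,1]$ and $\mu_x\in\DD$.

\begin{lemma}\label{lem-comp}
There is $C_1$, depending only on $\xi,\alpha,\varphi$, with the following property. Let $t\ge1$, $A\ge0$ and $f\ge0$, and suppose $\Delta:=C_1(\|f\|_t+A\bar\eps_t)<\infty$. For $s\ge t$, let $Q_s$ be admissible and let $u_s\ge0$ satisfy $u_{s+1}=Q_su_s$. Then there are $f_n\ge0$, with $\|f_n\|_n\le\Delta$ and $\|f_n\|_n\to0$, such that for all $n\ge t$:
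\begin{enumerate}
\item[(i)] if $u_t\le A\Phi_t+f$ and $Q_s\Phi_s\le\Phi_{s+1}+e_s$ for $s\ge t$, then $u_n\le(A+\Delta)\Phi_n+f_n$;
\item[(ii)] if $u_t\ge A\Phi_t-f$ and $Q_s\Phi_s\ge\Phi_{s+1}-e_s$ for $s\ge t$, then $u_n\ge(A-\Delta)\Phi_n-f_n$.
\end{enumerate}
If the $Q_s$ use only laws in $\PP$, the same holds with each $u_s$ restricted to $\Lambda_s$.
\end{lemma}
\textit{Proof of Lemma \ref{lem-comp}.}
We write the error as a sum of bumps, and absorb the bump of width $\sqrt j$ into $\Phi$ at time $j$. Choose $K$ with $\frac12\tr(\Sigma_\mu D^2\theta)\le K\theta$ for all $\mu\in\DD$. For $s\le j$, put $\Theta_{j,s}=e^{Ks/j}\theta_j$, so that $\|\Theta_{j,s}\|_s\le C$. By Lemma \ref{lem-cons},
\begin{equation}\label{eq-A}
\overline T\Theta_{j,s}\le\Theta_{j,s+1}+e^Ke_j\qquad(s<j).
\end{equation}
Since $\theta(y)/\theta(y/2)\to0$ as $|y|\to\infty$ and $\varphi>0$, there is $C_0\ge1$ with
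\begin{equation}\label{eq-B}
\Theta_{s,s}\le C_0\Phi_s+\tfrac12\Theta_{4s,s}\qquad(s\ge1).
\end{equation}
Any $h\ge0$ satisfies $h\le\sum_{k\ge0}h^*((2^k-1)\sqrt s)\one_{B_{2^{k+1}\sqrt s}}$, and $\one_{B_{2\sqrt j}}\le e^3j^\alpha\Theta_{j,s}$. Taking $j=4^ks$, we obtain $c_j\ge0$ with
\begin{equation}\label{eq-C}
h\le\sum_{j\ge s}c_j\Theta_{j,s},\qquad\sum_jc_j\le C\|h\|_s .
\end{equation}

We construct inductively $\beta_s\ge0$ and $f_s=\sum_{j\ge s}c_{j,s}\Theta_{j,s}$, with $c_{j,s}\ge0$, such that $u_s\le(A+\beta_s)\Phi_s+f_s$ in case (i), and $u_s\ge(A-\beta_s)\Phi_s-f_s$ in case (ii). Write $m_s=\sum_jc_{j,s}$. Start with $\beta_t=0$ and with \eqref{eq-C} applied to $f$.

At time $s$, first apply \eqref{eq-B} to the term $j=s$. That is, set $\beta_{s+1}=\beta_s+C_0c_{s,s}$, delete this term, and add $c_{s,s}/2$ to the coefficient of $\Theta_{4s,s}$. Next apply $Q_s$ and use \eqref{eq-A}. In case (ii), before applying $Q_s$, replace $A-\beta_{s+1}$ by its positive part, which is allowed because $u_s\ge0$. We get the required bound at time $s+1$, up to an error that is a combination of the $e_j$, $j\ge s$, with $\|\cdot\|_{s+1}$-norm at most $C\eps_s(A+\beta_{s+1}+m_s)$. Decompose this error by \eqref{eq-C} and add it to the coefficients.

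With $Z_s=A+\beta_s+2C_0m_s$, the construction gives
$$m_{s+1}\le m_s-c_{s,s}/2+C\eps_sZ_s,\qquad\mbox{hence}\qquad Z_{s+1}\le(1+C\eps_s)Z_s .$$
Therefore $\beta_s+2C_0m_s\le C(\|f\|_t+A\bar\eps_t)$ for all $s$. In particular, $\sum_jc_{j,j}=C_0^{-1}\lim\beta_s$ is finite. For fixed $j$, the coefficient $c_{j,s}$ is nondecreasing in $s\le j$, so $m_s\le\sum_{j\ge s}c_{j,j}\to0$. Since $\|f_s\|_s\le Cm_s$, the lemma follows.
\qed

We record two consequences. Part (i) with $t=1$, $A=0$ and $u_s=T^{s-1}h$ gives
\begin{equation}\label{eq-UB}
\|T^nh\|_n\le C\|h\|_1\qquad(h\ge0,\ n\ge1).
\end{equation}
Next, fix $r_0\ge1$ and $t_0$ with $C_1\|\varphi\one_{B_{r_0}^c}\|_1\le1/4$ and $C_1\bar\eps_{t_0}\le1/4$. If the $Q_s$ are as in (ii) and $t\ge t_0$, then taking $f=A\Phi_t\one_{B^c_{r_0\sqrt t}}$ gives
\begin{equation}\label{eq-LB}
u_t\ge A\Phi_t\mbox{ on }B_{r_0\sqrt t}\quad\Longrightarrow\quad u_n\ge\tfrac12A\Phi_n-o(n^{-\alpha}).
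\end{equation}

\subsection{Three hitting estimates}

In this subsection only \eqref{eq-ell} is used. The first estimate is a standard barrier argument.

\begin{lemma}\label{lem-spread}
For $\rho,R>0$ there is $c>0$ such that, for all large $N$ and all $x,x_0\in B_{R\sqrt N}$,
$$T_-^N\one_{B_{\rho\sqrt N}(x_0)}(x)\ge c .$$
\end{lemma}
\textit{Proof of Lemma \ref{lem-spread}.}
For $\tau\in[0,1]$, put
$$\zeta(y,\tau)=\rho^2-\Big|y-\frac{(1-\tau)x_0+\tau x}{\sqrt N}\Big|^2,\qquad\psi=e^{-K\tau}\zeta_+^4 .$$
Where $\zeta>0$, every $\mu\in\PP$ satisfies
$$e^{K\tau}\big(\tfrac12\tr(\Sigma_\mu D^2\psi)-\partial_\tau\psi\big)\ge\zeta^2\big(24\lambda(\rho^2-\zeta)-(4\Gamma+16\rho R)\zeta+K\zeta^2\big),$$
and this is nonnegative if $K$ is large. The derivatives of $\psi$ up to order three are bounded, uniformly in $x,x_0,N$. So $\psi_i=\psi(\cdot/\sqrt N,i/N)$ satisfies
$$T_-\psi_i\ge\psi_{i+1}-CN^{-2}-CE\min(\xi^3N^{-3/2},\xi^2N^{-1})=\psi_{i+1}-o(1/N).$$
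Iterate this, and use $\psi_0\le\rho^8\one_{B_{\rho\sqrt N}(x_0)}$ and $\psi_N(x)=e^{-K}\rho^8$.
\qed

The second estimate shows that a nonnegative supersolution which is small at one point is small at many points. Choose $R$ with $E[\xi^2;\xi>R]\le\lambda/2$ and put $\kappa=\lambda/(4R)$. For $\mu\in\PP$ and a unit vector $e$,
\begin{equation}\label{eq-kappa}
\int(e\cdot y)_+\,d\mu=\frac12\int|e\cdot y|\,d\mu\ge\frac1{2R}\int_{B_R}(e\cdot y)^2d\mu\ge\kappa .
\end{equation}

\begin{lemma}\label{lem-abp}
There is $c>0$ with the following property. For $0\le j\le N$, let $v_j\ge0$ be a bounded function on $\Lambda_{k+j}$, with $v_j\ge T_-v_{j-1}$ for $j\ge1$. Suppose that $v_N(x_*)\le\eta$, where $\eta>0$. Then for some $1\le j\le N$ there is a set ${\cal E}\subset\Lambda_{k+j}\cap B_{3\sqrt N}(x_*)$ of at least $cN^{d/2}$ points, at mutual distances greater than $\kappa$, on which $v_j\le3\eta$.
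\end{lemma}
\textit{Proof of Lemma \ref{lem-abp}.}
Translating in space and multiplying the $v_j$ by a constant, we may assume $x_*=0$ and $\eta=N$. Define the continuous functions
$$p_j(y)=\inf_{x\in\Lambda_{k+j}}\big(v_j(x)+|x-y|^2\big).$$
Applying $T_-$ to $v_{j-1}\ge p_{j-1}(y)-|\cdot-y|^2$ shows that $p_j\ge p_{j-1}-\Gamma$. Fix $y\in B_{\sqrt N}$. The sequence $p_j(y)-3j$ is nonnegative at $j=0$, is at most $-N$ at $j=N$, and decreases by at most $\Gamma+3$ in each step. So there are at least $N/(\Gamma+3)$ indices $j$ at which it has just decreased and is negative, that is,
\begin{equation}\label{eq-good}
p_j(y)<p_{j-1}(y)+3,\qquad p_j(y)<3j .
\end{equation}
By Fubini's theorem there is one $j$ for which the set $Y$ of $y\in B_{\sqrt N}$ satisfying \eqref{eq-good} has volume at least $|B_{\sqrt N}|/(\Gamma+3)$.

For $y\in Y$, let $\Pi_y=p_{j-1}(y)-|\cdot-y|^2$, so that $v_{j-1}\ge\Pi_y$. By \eqref{eq-good} we can choose $x(y)\in\Lambda_{k+j}$ with
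$$v_j(x(y))\le\Pi_y(x(y))+3,\qquad v_j(x(y))+|x(y)-y|^2\le3N .$$
We claim that
\begin{equation}\label{eq-colip}
|x(y)-x(y')|\le\kappa\quad\Longrightarrow\quad|y-y'|\le(\Gamma+3)/\kappa .
\end{equation}
Write $x=x(y)$ and $x'=x(y')$. The function $\ell=\Pi_{y'}-\Pi_y$ is affine, with gradient $2(y'-y)$. Exchanging $y$ and $y'$ if necessary, assume $\ell(x)+\ell(x')\ge0$. Then $\ell(x)\ge-\kappa|y-y'|$, and \eqref{eq-kappa} gives $\mu\ell_+(x)\ge\kappa|y-y'|$ for all $\mu\in\PP$. Since $v_{j-1}\ge\Pi_y+\ell_+$,
$$\Pi_y(x)+3\ge v_j(x)\ge T_-v_{j-1}(x)\ge\Pi_y(x)-\Gamma+\kappa|y-y'| .$$
This proves \eqref{eq-colip}.

Let ${\cal E}$ be a maximal subset of $x(Y)$ with mutual distances greater than $\kappa$. By \eqref{eq-colip}, $Y$ is covered by $\#{\cal E}$ balls of radius $(\Gamma+3)/\kappa$. Hence $\#{\cal E}\ge cN^{d/2}$.
\qed

The third estimate concerns a single random walk. Choose $\mu_1,\mu_2,\ldots\in\PP$ such that the union of their supports is dense in $S$, and put $\nu=\sum_{i\geq1}2^{-i}\mu_i$. Then $\nu$ satisfies \eqref{eq-ell}, its support is the closure of $S$, and $T_-f\le\nu f\le T_+f$.

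\begin{lemma}\label{lem-stone}
For $\rho,R>0$ there is $c>0$ such that $\nu^{*k}(B_\rho(y))\ge ck^{-d/2}$ for all large $k$ and all $y\in ka+H$ with $|y|\le R\sqrt k$.
\end{lemma}

This is contained in Stone's local limit theorem \cite{Stone}; we recall the reason. Identify $H$ with $\ZZ^{d_1}\times\RR^{d_2}$. The characteristic function of $\nu$ shifted by $-a$ has modulus less than $1$ away from the origin of the dual group. Let $f$ be continuous and integrable on $H$, with compactly supported Fourier transform. Fourier inversion gives, uniformly in $y\in ka+H$,
$$k^{d/2}\int f(x-y)\,\nu^{*k}(dx)=c_\nu\,e^{-y\cdot\Sigma_\nu^{-1}y/2k}\int_Hf+o(1),\qquad c_\nu>0 .$$
Take $f(u,v)=\one_{\{u=0\}}(\rho^2-|v|^2)F(v)$, where $F\ge0$ is a Schwartz function with compactly supported transform, concentrated enough that $\int_Hf>0$.

\subsection{Proof of Theorem \ref{theo-gen}}

Restrict all functions at time $n$ to $\Lambda_n$, and define
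\begin{align*}
\Lu&=\inf\{A\ge0:\|(w_n-A\Phi_n)_+\|_n\to0\},\\
\Ll&=\sup\{A\ge0:\|(A\Phi_n-w_n)_+\|_n\to0\}.
\end{align*}
By \eqref{eq-UB} and Lemma \ref{lem-comp}(i), $0\le\Ll\le\Lu<\infty$. Both extrema are attained, because $\|\Phi_n\|_n$ is bounded. If $\Ll=\Lu$, then with $L$ the common value,
\begin{equation}\label{eq-normconv}
\|w_n-L\Phi_n\|_n\to0,
\end{equation}
which implies \eqref{eq-LLT}. Suppose therefore that $\Ll<\Lu$. Set
$$(U_n,V_n)=(w_n-\Ll\Phi_n,\ \Lu\Phi_n-w_n)$$
if $T=T_+$, and exchange $U$ and $V$ if $T=T_-$. In both cases $U_n+V_n=(\Lu-\Ll)\Phi_n$.

\smallskip\noindent\textit{Step 1: properties of $U$ and $V$.}
Each $W\in\{U,V\}$ satisfies
\begin{equation}\label{eq-W1}
\inf_{\Lambda_n}n^\alpha W_n\ge-o(1),\qquad\inf_{\Lambda_n\cap B_{r_0\sqrt n}}n^\alpha W_n\le o(1).
\end{equation}
The first bound holds by the definitions of $\Ll$ and $\Lu$. For the second, suppose that $w_t\le(\Lu-\eps)\Phi_t$ on $\Lambda_t\cap B_{r_0\sqrt t}$, for some $\eps>0$ and infinitely many $t$. Apply Lemma \ref{lem-comp}(i) at such times, with $A=\Lu-\eps$ and
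$$f=\eps\Phi_t\one_{B^c_{r_0\sqrt t}}+(w_t-\Lu\Phi_t)_+ .$$
Then $\Delta\le\eps/4+o(1)$, so $\Lu\le\Lu-\eps/2$, which is absurd. In the same way, Lemma \ref{lem-comp}(ii) rules out $w_t\ge(\Ll+\eps)\Phi_t$ on $\Lambda_t\cap B_{r_0\sqrt t}$ for infinitely many $t$. This proves \eqref{eq-W1}.

By Lemma \ref{lem-cons},
\begin{equation}\label{eq-W2}
W_{n+1}\ge T_-W_n-C\eps_nn^{-\alpha}.
\end{equation}
For $\mu\in\PP\cup\{\nu\}$ we have $T_-w_n\le\mu w_n\le T_+w_n$ and $|\mu\Phi_n-\Phi_{n+1}|\le Cn^{-\alpha-1}$. So $U$ also satisfies
\begin{equation}\label{eq-W3}
U_{n+1}\ge\mu U_n-Cn^{-\alpha-1}\qquad(\mu\in\PP\cup\{\nu\}).
\end{equation}

Let $\tau\in(0,1/4)$, to be chosen, let $n$ be large depending on $\tau$, and put $N=\lfloor\tau n\rfloor$. The constants in Steps 2--4 do not depend on $\tau$ or $n$.

\smallskip\noindent\textit{Step 2: $U$ is large at many points.}
By \eqref{eq-W1}, there are $x_n\in\Lambda_n\cap B_{r_0\sqrt n}$ and positive $\eta_n\to0$ such that $n^\alpha V_n(x_n)\le\eta_n$, and $n^\alpha V_j\ge-\eta_n$ for $n/2\le j\le n$. By \eqref{eq-W2}, the functions
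$$n^\alpha V_j+\eta_n+Cn^\alpha\sum_{n-N\le i<j}\eps_ii^{-\alpha},\qquad n-N\le j\le n,$$
satisfy the hypotheses of Lemma \ref{lem-abp}, with $x_*=x_n$ and $\eta=o(1)$. We obtain $j\in(n-N,n]$ and a set ${\cal E}\subset\Lambda_j\cap B_{3\sqrt N}(x_n)$ as in that lemma, on which $n^\alpha V_j\le o(1)$. Since $n^\alpha\Phi_j\ge c$ on $B_{(r_0+2)\sqrt n}$, it follows that $n^\alpha U_j\ge c_1>0$ on ${\cal E}$.

\smallskip\noindent\textit{Step 3: $U$ is large near these points.}
There are $\rho\in(0,\kappa/2)$, $c_2>0$ and $j'\in\{j,j+1\}$ such that ${\cal E}\subset\Lambda_{j'}$ and
\begin{equation}\label{eq-thick}
n^\alpha U_{j'}\ge c_2\quad\mbox{on }\Lambda_{j'}\cap B_\rho(y),\quad\mbox{for every }y\in{\cal E}.
\end{equation}
In case (a), translation invariance and \eqref{eq-UB} give
$$|w_j(\cdot+h)-w_j|\le T_+^j|g(\cdot+h)-g|\le Cj^{-\alpha}\|g(\cdot+h)-g\|_1 .$$
The last norm tends to $0$ with $h$, by dominated convergence. Since $\varphi$ is Lipschitz, \eqref{eq-thick} holds with $j'=j$ and $\rho$ small. In case (b), take $j'=j$ and $\rho$ less than the minimal distance in $H$. In case (c) we have $H=\RR^d$; take $j'=j+1$ and $\rho\le\rho_0$. For $x\in B_\rho(y)$, use \eqref{eq-W3} with a law that gives mass at least $\rho_0$ to $y-x$. With \eqref{eq-W1}, this gives $n^\alpha U_{j+1}(x)\ge\rho_0c_1-o(1)$.

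\smallskip\noindent\textit{Step 4: $U$ is large on a macroscopic ball.}
Put $k=n+N-j'\in[N-1,2N]$. If $x\in\Lambda_{n+N}\cap B_{\sqrt N}(x_n)$ and $y\in{\cal E}$, then $y-x\in ka+H$ and $|y-x|\le5\sqrt k$. The balls in \eqref{eq-thick} are disjoint. Apply \eqref{eq-W3} $k$ times with $\mu=\nu$, and then use \eqref{eq-W1}, \eqref{eq-thick} and Lemma \ref{lem-stone}:
$$n^\alpha U_{n+N}(x)\ge c_2\,\#{\cal E}\,ck^{-d/2}-C\tau-o(1)\ge c_3-C\tau-o(1),$$
with $c_3>0$. Fix $\tau$ so that $C\tau\le c_3/2$. Then for all large $n$,
$$n^\alpha U_{n+N}\ge\tfrac13c_3\one_{B_{\sqrt N}(x_n)}-o(1)\quad\mbox{on }\Lambda_{n+N}.$$

\smallskip\noindent\textit{Step 5: conclusion.}
Iterate \eqref{eq-W2} from time $n+N$ to time $2n$, and apply Lemma \ref{lem-spread}. This gives $c_4>0$, depending on $\tau$ but not on $n$, such that $n^\alpha U_{2n}\ge c_4-o(1)$ on $\Lambda_{2n}\cap B_{r_0\sqrt{2n}}$. That contradicts \eqref{eq-W1}. Hence $\Ll=\Lu$.

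\smallskip
It remains to prove positivity. By \eqref{eq-LB},
\begin{equation}\label{eq-pos}
L>0\quad\mbox{if}\quad\inf_{\Lambda_t\cap B_{r_0\sqrt t}}w_t>0\ \mbox{ for some }t\ge t_0 .
\end{equation}
Let $T=T_+$, and let $g(y)>0$ for some $y\in\Lambda_0$. In cases (a) and (b), $g$ is bounded below on a neighborhood of $y$ in $\Lambda_0$, and we apply Lemma \ref{lem-stone} to $w_t\ge\nu^{*t}g$. In case (c), $w_t\ge\rho_0^tg(y)$ on $B_{\rho_0t}(y)$. So the condition in \eqref{eq-pos} holds for large $t$.
\qed

\subsection{Proofs of the corollaries}

Let $Z$ be uniform on the unit sphere. For $0\le\Sigma\le I$, write $\mu_\Sigma$ for the law of $\sqrt d\,\Sigma^{1/2}Z$. It has covariance $\Sigma$ and is supported in $B_{\sqrt d}$. For $y\in\RR^d$ and $p\in[0,1]$, put
\begin{equation}\label{eq-atom}
\mu_{y,p}=(1-p)\mu_{(1+\lambda)I/2}+\tfrac p2(\delta_y+\delta_{-y}).
\end{equation}
If $\lambda<1$ and $p(1+|y|^2)$ is small enough, its covariance lies between $\lambda I$ and $I$.

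\smallskip\noindent
\textit{Proof of Corollary \ref{cor-main}.}
The supremum equals $T_+^n\one_{B_\delta}(0)$, where $\PP$ is the set of centered laws on $B_R$ with $\lambda I\le\Sigma_\mu\le I$. The laws \eqref{eq-atom} with $|y|\le1$ verify (c) in Theorem \ref{theo-gen}.
\qed

\noindent
\textit{Proof of Corollary \ref{cor-ball}.}
For continuous, compactly supported $f\ge0$, let $L(f)$ be the constant given by Theorem \ref{theo-gen}(a). Put
$$\ell_-(\delta)=\sup\{L(f):f\le\one_{B_\delta}\},\qquad\ell_+(\delta)=\inf\{L(f):f\ge\one_{B_\delta}\}.$$
Then $0<\ell_-(\delta)\le\ell_+(\delta)\le\ell_-(\delta')$ for $\delta<\delta'$. So $\ell_-=\ell_+$ outside a countable set. Where they agree, \eqref{eq-LLT} follows from the monotonicity of $T_+$.

For the example, let $\mu_0=(\delta_1+\delta_{-1})/2$, let $\mu_1$ be uniform on $[-\sqrt3,\sqrt3]$, and let $\PP=\{\mu_0,(1-\eps)\mu_0+\eps\mu_1\}$. All variances equal $1$, so $\alpha=1/2$ and $\varphi(y)=e^{-y^2/2}$. Write $\gamma=\sqrt{2/\pi}$. Using $\mu_0$ at every step gives
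$$\sqrt n\,w_n(0)\ge2\gamma-o(1)\qquad\mbox{for odd }n .$$
A walk started outside $\ZZ$ almost surely never visits $\ZZ$. Hence $w_n(1/2)=T_+^n\tilde g(1/2)$, where $\tilde g=\one_{(-1,1]}$. The interval $(-1,1]$ contains exactly one point of each coset of $2\ZZ$. So Stirling's formula, together with the Gaussian upper bound for binomial probabilities, gives $\|\mu_0^{*t}\tilde g-\gamma\Phi_t\|_t\to0$. For fixed $t$, $\|T_+^t\tilde g-\mu_0^{*t}\tilde g\|_t\to0$ as $\eps\to0$. Lemma \ref{lem-comp} applies with $\xi=\sqrt3$, with constants independent of $\eps$. Taking $t$ large and then $\eps$ small, we get $\limsup\sqrt n\,w_n(1/2)\le3\gamma/2$. Thus $w_n/\Phi_n$ has no common limit at $0$ and $1/2$.
\qed

\subsection{Optimality of the moment condition: proof of Theorem \ref{theo-sharp}}

We use Lemmas \ref{lem-cons}--\ref{lem-spread} with $\xi$ replaced by the constant $\sqrt d$, and Lemma \ref{lem-spread} with ellipticity $\lambda/2$. By uniqueness, $\varphi$ is radial. Since $G(D^2\varphi(0))=-\alpha<0$, there are $\beta,c_0>0$ with $D^2\varphi\le-c_0I$ on $B_\beta$.

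Let $\Sigma(s,x)$ be the identity on the positive eigenspace of $D^2\Phi_s(x)$, and $\lambda$ times the identity on its orthogonal complement. Put $Q_sf(x)=\mu_{\Sigma(s,x)}f(x)$. Then $w_{s+1}\ge Q_sw_s$. Since $\Sigma(s,x)$ attains the supremum in $G(D^2\Phi_s(x))$, Lemma \ref{lem-cons} gives $Q_s\Phi_s\ge\Phi_{s+1}-e_s$. For large $t$ and $1\le s\le t/2$, apply Lemma \ref{lem-spread} between times $s$ and $t$, and then \eqref{eq-LB}. This yields
\begin{equation}\label{eq-bump}
\liminf_{n\to\infty}n^\alpha\,Q_{n-1}\cdots Q_s\one_{B_{\beta\sqrt t/2}}(0)\ge ct^\alpha .
\end{equation}

Suppose first that $E\xi^{2\alpha}=\infty$. For a small $c>0$ and every $x$, the law \eqref{eq-atom} with $y=x$ and $p=cP(\xi>|x|)$ belongs to $\PP$. With $\rho_k=\beta2^{k-1}$, it follows that
$$w_1(x)\ge\tfrac c2P(\xi>|x|)\ge\tfrac c2\sum_{k\ge1}P(\rho_k<\xi\le\rho_{k+1})\one_{B_{\rho_k}}(x).$$
The $Q_s$ are linear. So Fatou's lemma and \eqref{eq-bump}, with $s=1$ and $t=4^k$, give
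$$\liminf n^\alpha w_n(0)\ge c\sum_{k\ge k_0}4^{k\alpha}P(\rho_k<\xi\le\rho_{k+1})=\infty .$$

Suppose next that $E\xi^2\log(1+\xi)=\infty$. Now the controller can spend part of the compulsory variance on rare long jumps. For a large constant $K$, put
$$v_s=E[\xi^2;\xi>K\sqrt s],\qquad\gamma_s=\frac{v_s}{K^2s},\qquad p_s=P(\xi>K\sqrt s)\le\gamma_s .$$
Then $s\gamma_s\to0$ and $\sum\gamma_s=\infty$. Define $\lambda_s$ by $(1-p_s)\lambda_s+v_s/d=\lambda$. For large $s$ we have $v_s/(2d)\le\lambda-\lambda_s\le\lambda/2$. With $Z$ independent of $\xi$, the law
\begin{equation}\label{eq-heavy}
(1-p_s)\mu_{\lambda_sI}+P(\xi Z\in\cdot\,,\ \xi>K\sqrt s)
\end{equation}
has covariance $\lambda I$ and belongs to $\PP$.

For large $s$, redefine $Q_s$ on $B_{\beta\sqrt s}$ by $Q_sf=(1-2\gamma_s)\mu_{\lambda_sI}f$. On that ball, Lemma \ref{lem-cons} gives
$$Q_s\Phi_s\ge\Phi_{s+1}-e_s+\big(c_0/4-2K^{-2}\sup\varphi\big)v_ss^{-1-\alpha}\ge\Phi_{s+1}-e_s,$$
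if $K$ is large. Also $\prod_{s\le i<2s}(1-2\gamma_i)\to1$. So \eqref{eq-bump} remains true for the new kernels when $t=2s$ is large.

Theorem \ref{theo-gen}(c), applied to the laws in $\PP$ supported in $B_{\sqrt d}$, shows that $w_s\ge cs^{-\alpha}$ on $B_{2\beta\sqrt s}$ for large $s$. Using \eqref{eq-heavy} on $B_{\beta\sqrt s}$ and discarding the long jumps, we obtain
$$w_{s+1}\ge Q_sw_s+c\gamma_ss^{-\alpha}\one_{B_{\beta\sqrt s}}\qquad(s\ge s_0).$$
Iterate this inequality, and apply \eqref{eq-bump} to each source term, starting at time $s+1$ with $t=2(s+1)$. By Fatou's lemma, $\liminf n^\alpha w_n(0)\ge c\sum_{s\ge s_0}\gamma_s=\infty$.
\qed

\subsection{Proof of Theorem \ref{theo-main}}

Here $H=\ZZ$, and Theorem \ref{theo-gen}(b) with $g=\one_{\{0\}}$ gives \eqref{eq-walk}, with $L(q)>0$. Put $\lambda=1-q$. Then $2G(m)$ equals $m$ for $m\ge0$, and $\lambda m$ for $m<0$. The profile is even, by uniqueness, and \eqref{eq-Phi} reads
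\begin{equation}\label{eq-ode}
2G(\varphi'')=-\omega,\qquad\omega(y):=y\varphi'(y)+2\alpha\varphi(y).
\end{equation}
Integrating over $\RR$ gives
\begin{equation}\label{eq-int}
\big(\tfrac12-\alpha\big)\int\varphi=\int G(\varphi'').
\end{equation}
The right side equals $\frac q2\int(\varphi'')_->0$, so $\alpha<1/2$.

At a zero $y>0$ of $\omega$ we have $\varphi''(y)=0$ and $\varphi'(y)<0$, so $\omega'(y)=(1+2\alpha)\varphi'(y)<0$. Also $\omega(0)>0$, and $\varphi$ is not concave on all of $\RR$. Hence $\omega$ has exactly one positive zero $b$. The profile is strictly concave on $(-b,b)$ and strictly convex outside.

\smallskip\noindent
\textit{Proof of \eqref{eq-rate}.}
On $[0,b]$ we have $\varphi(y)=F_\alpha(y/\sqrt\lambda)$, where
$$F_\alpha''+zF_\alpha'+2\alpha F_\alpha=0,\qquad F_\alpha(0)=1,\quad F_\alpha'(0)=0 .$$
On $[b,\infty)$, $\varphi$ solves the same differential equation. So does
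$$J_\alpha(y)=\int_0^\infty s^{-2\alpha}e^{-(y+s)^2/2}ds,$$
as an integration by parts shows. The Wronskian of $\varphi$ and $J_\alpha$ is a multiple of $e^{-y^2/2}$ and decays faster than that function, so it vanishes. Thus $\varphi$ is a multiple of $J_\alpha$ on $[b,\infty)$. If $z(\alpha)$ denotes the first positive zero of $F_\alpha''$, then
\begin{equation}\label{eq-match}
b=\sqrt\lambda\,z(\alpha),\qquad\alpha=-\frac{bJ_\alpha'(b)}{2J_\alpha(b)} .
\end{equation}

Let $q\nearrow1$. By \cite[Theorem 2]{GPZ}, the left side of \eqref{eq-walk} at $x=0$ is at least $cn^{-\sigma_-(q)}$, with $\sigma_-(q)\to0$. So $\alpha\to0$, and $F_\alpha\to1$ locally uniformly. The function $Y_\alpha=-F_\alpha'/(2\alpha)$ solves $Y_\alpha'=F_\alpha-zY_\alpha$ with $Y_\alpha(0)=0$. It therefore converges, locally in $C^1$, to $Y(z)=e^{-z^2/2}\int_0^ze^{s^2/2}ds$. At a positive zero of $Y'$ we have $Y''=-Y<0$. So $z_0$ is the only such zero, and $Y'$ changes sign there. Hence $z(\alpha)\to z_0$ and $b\to0$. Then $J_\alpha(b)\to\sqrt{\pi/2}$ and $J_\alpha'(b)\to-1$, and \eqref{eq-match} gives \eqref{eq-rate}.
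\qed

\noindent
\textit{Proof of (i).}
Let $Q_s$ be the transition kernel with laziness $q$ on $\{|x|\le b\sqrt s\}$ and laziness $0$ elsewhere. It attains the supremum in $G(\Phi_s'')$, so $Q_s\Phi_s\ge\Phi_{s+1}-e_s$ for $s\ge1$. The control in (i) has value $Q_{n-1}\cdots Q_0\one_{\{0\}}(0)$. The function $Q_{t-1}\cdots Q_0\one_{\{0\}}$ is positive at all integers $|x|\le t$, since the walk can go straight to $0$ and stay there. So \eqref{eq-LB} gives the first claim.

The modified control has value $Q_{n-1}\cdots Q_tw_t(0)$. By Lemma \ref{lem-comp}(ii),
$$\liminf_{n\to\infty}n^\alpha Q_{n-1}\cdots Q_tw_t(0)\ge L-C_1\big(\|w_t-L\Phi_t\|_t+L\bar\eps_t\big).$$
By \eqref{eq-normconv}, the right side tends to $L$ as $t\to\infty$. The matching upper bound is \eqref{eq-walk}.
\qed

\noindent
\textit{Proof of (ii).}
Apply Theorem \ref{theo-gen}(b) with $T=T_-$. For integers $|x|\le t$ we have $w_t(x)\ge\min\{p,(1-q)/2\}^t$, so $L'>0$ by \eqref{eq-pos}. Identity \eqref{eq-int} holds for this problem too. Its right side now equals $-\frac{q-p}2\int(\varphi'')_+<0$, so $\alpha'>1/2$.
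\qed

\section{Concluding remarks}

The restriction $p>0$ in Theorem \ref{theo-main}(ii) is needed. For $p=0$ the infimum is $0$ when $n$ is odd. When $n$ is even it is at most $(1-q)^n$: the controller uses $u_i=q$ until the first pause and $u_i=0$ afterwards. The polynomial lower bound for the dual problem suggested at the end of \cite{GPZ} therefore requires a restriction of this kind.

Our proof gives no rate of convergence in \eqref{eq-LLT} and no closed formula for $L$. It also leaves open the minimization problem for a continuous payoff when neither (b) nor (c) holds. The only missing ingredient there is the equicontinuity used in Step 3, which came from the subadditivity of $T_+$.

\end{document}
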